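# The Exact Range of Kaluza-Klein and Singlet Neutrino Effects in the $b\to s\ell\ell$ Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tower of Kaluza-Klein (KK) neutrinos has been proposed as a source of $C_9^{\mu\mu}=-C_{10}^{\mu\mu}=-0.41$. We determine the exact one-loop range of these coefficients for an arbitrary singlet neutrino sector, Dirac or Majorana, to all orders in the mixing. As a matrix in lepton flavor, $C_{10}$ is positive and never exceeds its value for three Dirac neutrinos with the same non-unitarity and Yukawa sum rule. This gives a necessary and sufficient condition on the three flavor-diagonal coefficients. For singlets above the weak scale, precision data and perturbative unitarity leave $0\le -C_9^{\mu\mu}\le 0.0043$, and the limit is attained. We also bound the enhancement by any number of vector-like up-type singlet quarks with arbitrary phases. For a muon mixing $\theta_\mu^2\le10^{-3}$, the neutrino-induced coefficient stays below $0.32$ in magnitude.

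## I. Introduction

Neutrino masses point to fermions that are neutral under the Standard Model (SM) gauge group. If such a fermion propagates in extra dimensions, it appears as a tower of states, and their small individual contributions to a loop add up. Rare $B$ decays are a natural place to look for this accumulation.

The 2021 LHCb measurement $R_K=0.846$ [1] suggested a violation of lepton universality, and global fits then favored $C_9^{\mu\mu}=-C_{10}^{\mu\mu}\simeq-0.41$. Aban, Chen and Nugroho [2] obtained this value in the bulk neutrino model of Ioannisian and Pilaftsis [3], with a fundamental scale $M_F=2.2$–$2.9$ TeV. The measurement has since been superseded by $R_K=0.949\pm0.047$ [4]. The question now is how large an effect singlet neutrinos can produce at all.

Several partial answers exist. He and Valencia [5] found that one TeV-scale neutrino needs a mixing angle near $0.3$, in conflict with precision fits. Botella, Branco and Nebot [6] noted that the contribution to $C_9$ is negative and can hardly reach $-0.1$. They then obtained $-0.53$ by adding vector-like quarks. Coy et al. [7] found $R_K\approx1$ in a renormalization-group analysis of the corresponding dimension-six operator. It is therefore known that heavy neutrinos alone give a small effect. These works do not determine the attainable range for a general spectrum, and they do not bound the mechanism of Ref. [6].

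In this paper we do both. We prove an optimal matrix bound, Eq. (11), and an exact criterion for the diagonal coefficients, Eq. (14). They show that a tower is always less efficient than a single state with the same total mixing and Yukawa strength. We then derive a bound, Eq. (23), that holds with any number of up-type singlet quarks.

Section II defines the model and resums the KK mixing. Section III derives the bounds and confronts them with data. Section IV contains our conclusions.

## II. Model

We add to the SM any number of singlet fermions with arbitrary Dirac or Majorana masses. They couple to the lepton doublets through a Yukawa matrix $y$. Let $\mathcal M$ be the neutral mass matrix, with rows labelled by the left-handed fields and the first three rows belonging to $\nu_e,\nu_\mu,\nu_\tau$. Let $\lambda_n=m_n^2/M_W^2$ be the eigenvalues of $H=\mathcal M\mathcal M^\dagger/M_W^2$. The first three components of the corresponding orthonormal eigenvectors form vectors $B_n\in\mathbb C^3$, which are the couplings to $W\ell$. The active blocks of the identity and of $H$ give

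$$\sum_n B_nB_n^\dagger=1,\qquad \sum_n\lambda_nB_nB_n^\dagger=\kappa\,yy^\dagger,\qquad \kappa=\frac{v^2}{2M_W^2}. \tag{1}$$

Fix a threshold $\lambda_0>0$ and call a state heavy if $\lambda_n\ge\lambda_0$. With sums over heavy states, define

$$\Theta=\sum B_nB_n^\dagger,\qquad Y=\sum\lambda_nB_nB_n^\dagger,\qquad \Omega(k)=\sum\varphi_{\lambda_n}(k)B_nB_n^\dagger, \tag{2}$$

where $\varphi_\lambda(k)=\lambda/(k+\lambda)$. Inequalities between Hermitian matrices mean that the difference is positive semidefinite, so $Y\le\kappa yy^\dagger$. We write $\theta_\ell^2=\Theta_{\ell\ell}$ and $\bar\lambda_\ell=Y_{\ell\ell}/\theta_\ell^2$. The sums may be infinite, or integrals over a continuum, provided $Y$ is finite. States below the threshold are taken to be massless until we return to them in Section III.

Every finite choice of masses and mixings with $\Theta<1$ occurs in some model. Collect the heavy $B_n$ as the columns of a matrix $b$, and put $\Lambda={\rm diag}(\lambda_n)$. The Dirac mass matrix

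$$\mathcal M=M_W\begin{pmatrix}b\\ \sqrt{1-b^\dagger b}\end{pmatrix}\Lambda^{1/2} \tag{3}$$

has exactly these heavy states and three massless neutrinos, because the columns of the middle factor are orthonormal.

The model of Refs. [2,3] is a special case. It has one Dirac singlet of bulk mass $m$ in $\delta$ flat extra dimensions. Its mass matrix has an active block $m_D$ and a singlet block $M$. In units of $M_W$, the inverse of the active block of $(k+H)^{-1}$ is

$$k+m_Dm_D^\dagger-m_DM^\dagger(k+MM^\dagger)^{-1}Mm_D^\dagger=k\,[1+\Pi(k)],$$

where $\Pi(k)=m_D(k+M^\dagger M)^{-1}m_D^\dagger$. Hence $\Omega=\Pi(1+\Pi)^{-1}$ to all orders in the brane coupling. Resummations of this type are familiar for bulk neutrinos [8].

For a muonic coupling $h_\mu$, the continuum limit and cutoff of Ref. [2] give

$$\Pi(k)=\frac{h_\mu^2v^2S_\delta}{2M_F^\delta}\int_0^{M_F}\frac{p^{\delta-1}dp}{p^2+m^2+kM_W^2},\qquad \theta_\mu^2=\frac{\Pi(0)}{1+\Pi(0)},\qquad {\rm Tr}\,yy^\dagger=\frac{S_\delta}{\delta}h_\mu^2, \tag{4}$$

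with $S_\delta=2\pi^{\delta/2}/\Gamma(\delta/2)$.

## III. $b\to s\ell\ell$ transition and constraints

We use

$$\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}\frac{\alpha}{4\pi}\,\xi\,(\bar s\gamma^\mu P_Lb)\left[C_9\,\bar\ell\gamma_\mu\ell'+C_{10}\,\bar\ell\gamma_\mu\gamma_5\ell'\right]+{\rm h.c.}, \tag{5}$$

where $\xi=-V_{us}^*V_{ub}-V_{cs}^*V_{cb}$, which equals $V_{ts}^*V_{tb}$ in the SM. We work at one loop and neglect external momenta and the masses of the light quarks and charged leptons. Singlet neutrinos then enter only through the $W$ box. For Dirac or Majorana states, their contribution is the flavor matrix [5,6]

$$C\equiv C_{10}^{\rm NP}=-C_9^{\rm NP}=\frac1{4s_w^2}\sum_nB_nB_n^\dagger\,E(x_t,\lambda_n),\qquad x_t=\frac{m_t^2}{M_W^2}. \tag{6}$$

This is also the sign used in the figures of Ref. [2]. The Inami-Lim function [9] is

$$E(x,\lambda)=F(x,\lambda)-F(x,0)-F(0,\lambda)+F(0,0),$$

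where $F$ is the box function of Refs. [2,3]. Before the last momentum integration, it reads

$$F(x,\lambda)=\int_0^\infty dk\,\frac{(1+x\lambda/4)k^2+2x\lambda k}{(1+k)^2(k+x)(k+\lambda)} .$$

Since $k^2/[(k+x)(k+\lambda)]=(1-\varphi_x)(1-\varphi_\lambda)$, the double subtraction gives

$$E(x,\lambda)=\int_0^\infty dk\,w\,\varphi_x\varphi_\lambda,\qquad w(k)=\frac14+\frac{3(1+2k)}{4(1+k)^2}. \tag{7}$$

The weight obeys $1/4\le w\le1$. Thus $E_t(\lambda)\equiv E(x_t,\lambda)$ vanishes at zero and is increasing, strictly concave and unbounded. Moreover,

$$4s_w^2\,C=\int_0^\infty dk\,w\,\varphi_{x_t}\,\Omega(k). \tag{8}$$

We now bound $\Omega$ at each loop momentum. The matrices $\Theta$, $Y$ and $\Omega$ have the same range, and all inverses below are taken on that range. For complex numbers $p,q$, the Cauchy-Schwarz inequality gives

$$\varphi_\lambda(k)\,|p+q|^2\le|p|^2+\frac{\lambda}{k}|q|^2 .$$

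Split a flavor vector as $a=a_1+a_2$. Set $p=B_n^\dagger a_1$ and $q=B_n^\dagger a_2$, and sum over the heavy states:

$$a^\dagger\Omega a\le a_1^\dagger\Theta a_1+\frac1k\,a_2^\dagger Ya_2 . \tag{9}$$

Let $Z=(\Theta^{-1}+kY^{-1})^{-1}$. Choose $a_1=\Theta^{-1}Za$ and $a_2=kY^{-1}Za$, which add up to $a$. The right side of Eq. (9) is then $a^\dagger Za$. Therefore

$$\Omega(k)\le(\Theta^{-1}+kY^{-1})^{-1}=\Theta^{1/2}\varphi_L(k)\,\Theta^{1/2},\qquad L=\Theta^{-1/2}Y\Theta^{-1/2}. \tag{10}$$

The middle expression is a parallel sum in the sense of Anderson and Duffin [10], and the inequality is an instance of the operator Jensen inequality [11].

Insert Eq. (10) into Eq. (8), and use the monotonicity of $E_t$ in Eq. (6). We obtain, for every singlet sector,

$$\boxed{\;E_t(\lambda_0)\,\Theta\;\le\;4s_w^2\,C\;\le\;\Theta^{1/2}E_t(L)\,\Theta^{1/2}.\;} \tag{11}$$

The upper bound is attained for every admissible $\Theta$ and $Y$. Diagonalize $L=\sum_jl_je_je_j^\dagger$, noting that $l_j\ge\lambda_0$. Take at most three Dirac neutrinos with $\lambda_j=l_j$ and $B_j=\Theta^{1/2}e_j$, realized by Eq. (3). They reproduce $\Theta$ and $Y$ and give equality. The lower bound is attained when all heavy states sit at the threshold.

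For one flavor, take $a_1$ and $a_2$ in Eq. (9) along that flavor and minimize. This gives

$$\Omega_{\ell\ell}(k)\le\left(\frac1{\theta_\ell^2}+\frac{k}{Y_{\ell\ell}}\right)^{-1}=\theta_\ell^2\,\varphi_{\bar\lambda_\ell}(k), \tag{12}$$

and so

$$C_\ell\equiv C_{\ell\ell}\le\frac{\theta_\ell^2}{4s_w^2}\,E_t\!\left(\frac{Y_{\ell\ell}}{\theta_\ell^2}\right). \tag{13}$$

By Eq. (12), these bounds increase with both $\theta_\ell^2$ and $Y_{\ell\ell}$, so upper limits may be inserted for them. By strict concavity, equality in Eq. (13) requires all heavy states that mix with $\ell$ to be degenerate. Spreading a given mixing and Yukawa strength over a KK tower therefore always lowers the effect. Positivity also gives $|C_{\ell\ell'}|^2\le C_\ell C_{\ell'}$ for the flavor-violating coefficients.

The attainable set now follows. Fix mixings $0<\theta_\ell^2<1$, a threshold $\lambda_0$ and a limit ${\rm Tr}\,yy^\dagger\le y_{\max}^2$. *A triple $(C_e,C_\mu,C_\tau)$ is produced by some singlet sector with these properties if and only if*

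$$\boxed{\;\sigma_\ell\equiv\frac{4s_w^2C_\ell}{\theta_\ell^2}\ge E_t(\lambda_0)\ \text{ for each }\ell,\qquad \sum_\ell\theta_\ell^2\,E_t^{-1}(\sigma_\ell)\le\kappa\,y_{\max}^2 .\;} \tag{14}$$

For necessity, Eq. (11) gives the first condition. Equation (13) gives $\theta_\ell^2E_t^{-1}(\sigma_\ell)\le Y_{\ell\ell}$, and summing over $\ell$ gives the second. For sufficiency, couple each flavor to its own Dirac neutrino with mixing $\theta_\ell$ and $\lambda=E_t^{-1}(\sigma_\ell)$.

For the numerical evaluation we take $m_t=163$ GeV, $M_W=80.4$ GeV, $v=246$ GeV and $s_w^2=0.231$. Then $x_t=4.11$ and $\kappa=4.68$. At large $\lambda$, Eq. (7) gives

$$E_t(\lambda)\simeq\frac{x_t}{4}\ln\lambda+\frac{3x_t}{4(1-x_t)}-\frac{x_t(4-8x_t+x_t^2)\ln x_t}{4(1-x_t)^2}=1.0275\ln\lambda+0.809, \tag{15}$$

which is accurate to $0.1\%$ for $\lambda>2000$.

Tree-level unitarity of the $J=0$ partial wave requires ${\rm Tr}\,yy^\dagger\le8\pi$ for any Yukawa matrix [12], so ${\rm Tr}\,Y\le117.7$. For singlets above the weak scale, we use the 95% CL upper limits on $\theta_\ell^2=2\eta_{\ell\ell}$ from the general seesaw fit of Ref. [13]. The results are:

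| $\ell$ | limit on $\theta_\ell^2$ | $E_t(117.7/\theta_\ell^2)$ | maximum of $C_\ell$ |
|---|---|---|---|
| $e$ | $2.8\times10^{-3}$ | 11.75 | 0.036 |
| $\mu$ | $2.8\times10^{-4}$ | 14.11 | 0.0043 |
| $\tau$ | $1.8\times10^{-3}$ | 12.20 | 0.024 |

Each maximum is reached by one Dirac neutrino, whose mass is 52 TeV in the muon case. With $C_9^{\rm SM}\simeq-C_{10}^{\rm SM}\simeq4.1$, the relative shift of $R_K$ is approximately $-0.49\,(C_\mu-C_e)$. It lies between $-0.2\%$ and $+1.7\%$.

Conversely, Eq. (14) shows that $C_\mu=0.41$ requires $\theta_\mu^2>0.042$ in every perturbative singlet sector. The benchmark of Ref. [2], with $\delta=2$, $h_\mu=1$, $m=100$ GeV and $M_F=2.9$ TeV, indeed has $\theta_\mu^2=0.07$ by Eq. (4). This is 250 times the limit. It passes the $\mu\to e\gamma$ test imposed there because a small electron coupling suppresses that decay, but it fails the flavor-conserving tests.

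For the same $h_\mu$ and $m$, Eq. (4) and the limit on $\theta_\mu^2$ require

$$M_F>66,\ 36,\ 32,\ 30,\ 28\ {\rm TeV}\qquad\text{for }\delta=2,3,4,5,6. \tag{16}$$

These update the mixing limits of Ref. [3]. In all five cases Eq. (13) gives $C_\mu\le0.0038$.

A tower may also contain light modes, to which the fit of Ref. [13] does not apply. To cover them, set $\lambda_0=m_\mu^2/M_W^2$. By Eq. (1) and $w\le1$, all states below this threshold together add to $C_\ell$ a nonnegative amount of at most

$$\frac{E_t(\lambda_0)}{4s_w^2}\le\frac{x_t\lambda_0\ln(x_t/\lambda_0)}{4s_w^2(x_t-\lambda_0)}<3\times10^{-5}, \tag{17}$$

whatever their mixing.

States above this threshold cannot be emitted in muon decay. Suppose that those below it are Dirac particles, as in the KK model, so that their masses can only reduce the decay rate [14]. The measured Fermi constant $G_\mu$ then satisfies

$$\epsilon\equiv1-\frac{G_\mu^2}{G_F^2}\ge1-(1-\theta_e^2)(1-\theta_\mu^2)\ge\max(\theta_e^2,\theta_\mu^2). \tag{18}$$

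At tree level in the singlet sector, the predicted $W$ mass is $80.356(6)\,(1+0.10\,\epsilon)$ GeV, against the average $80.373(11)$ GeV used in Ref. [13]. This gives $\epsilon<5.3\times10^{-3}$ at $2\sigma$. Equations (13) and (17) then yield $C_e,C_\mu\le0.064$ with no assumption of a mass gap.

Equation (8) shows that a larger effect needs a quark factor that stays large at $k\gg x_t$. This is the mechanism of Ref. [6]. We therefore add any number of vector-like up-type singlet quarks $T$ heavier than the top, with arbitrary complex mixings, and again take the light neutrinos to be massless.

The quark mixing matrix has rows $V_i$ and satisfies $\sum_iV_i^\dagger V_i=1$. With $x_i=m_i^2/M_W^2$, define

$$Q(k)=\sum_i\varphi_{x_i}V_i^\dagger V_i=\varphi_{x_t}P+\Psi(k),$$

$$P=1-V_u^\dagger V_u-V_c^\dagger V_c,\qquad \Psi=\sum_T(\varphi_{x_T}-\varphi_{x_t})V_T^\dagger V_T .$$

Both $P$ and $\Psi$ are positive semidefinite, and $P_{sb}=\xi$. Some vector is annihilated by both $V_u$ and $V_c$, so $P$ has an eigenvalue one. Hence ${\rm Tr}P\ge1$ and ${\rm Tr}P^2\ge1$.

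The new quarks also change the penguin diagrams, but these changes are lepton universal and independent of the neutrino sector. The neutrino-induced term, which contains all the non-universality, is [6]

$$C_\mu=\frac1{4s_w^2\,\xi}\int_0^\infty dk\,w\,Q_{sb}\,\Omega_{\mu\mu}. \tag{19}$$

We bound $\Psi_{sb}$ in two ways. The first uses the $\rho$ parameter. For massless down quarks, the one-loop formula of Ref. [15] reduces, using $V^\dagger V=1$, to

$$\rho-1=\frac{3g^2}{64\pi^2}\sum_{ij}|(VV^\dagger)_{ij}|^2\,\frac{x_ix_j\ln(x_i/x_j)}{x_i-x_j}=\frac{3g^2}{64\pi^2}\int_0^\infty dk\,{\rm Tr}\,Q^2 .$$

In the SM the integral equals $\int\varphi_{x_t}^2dk=x_t$. Call the excess $D$. We have ${\rm Tr}P\Psi\ge0$ and ${\rm Tr}P^2\ge1$. Positivity of $\Psi$ also gives ${\rm Tr}\Psi^2\ge\Psi_{ss}^2+\Psi_{bb}^2+2|\Psi_{sb}|^2\ge4|\Psi_{sb}|^2$. Therefore

$$\int_0^\infty dk\,|\Psi_{sb}|^2\le\frac D4 . \tag{20}$$

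The second uses the up-type Yukawa matrix $y_u$. The quark analogue of Eq. (1) is

$$\kappa\,{\rm Tr}\,y_uy_u^\dagger=x_t\,{\rm Tr}P+\sum_T(x_T-x_t)\,V_TV_T^\dagger .$$

Since $k(\varphi_{x_T}-\varphi_{x_t})\le x_T-x_t$ and $2|V_{Ts}V_{Tb}|\le V_TV_T^\dagger$, we get

$$|\Psi_{sb}(k)|\le\frac Ak,\qquad A=\frac12\left(\kappa\,{\rm Tr}\,y_uy_u^\dagger-x_t\right). \tag{21}$$

Quark and lepton pairs scatter through the same $s$-channel Higgs doublet. Neglecting gauge couplings, their $J=0$ partial-wave matrix is $-cc^\dagger/16\pi$. The vector $c$ lists the entries of $y$ and of $\sqrt3\,y_u$, the factor $\sqrt3$ coming from the color-singlet state. The unitarity condition is thus ${\rm Tr}\,yy^\dagger+3\,{\rm Tr}\,y_uy_u^\dagger\le8\pi$, which implies

$$Y_{\mu\mu}+6A\le8\pi\kappa-3x_t=105.3 . \tag{22}$$

To combine the two bounds, write $\bar\lambda=\bar\lambda_\mu$ and choose any $z>0$. For $z\le\bar\lambda$, split $\varphi_{\bar\lambda}=\varphi_z+(\varphi_{\bar\lambda}-\varphi_z)$. The two nonnegative pieces satisfy

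$$\int_0^\infty\varphi_z^2\,dk=z,\qquad \int_0^\infty(\varphi_{\bar\lambda}-\varphi_z)\frac{dk}{k}=\ln\frac{\bar\lambda}{z}.$$

Apply Cauchy-Schwarz and Eq. (20) to the first piece, and Eq. (21) to the second. For $z>\bar\lambda$, use $\varphi_{\bar\lambda}\le\varphi_z$ instead. With $\ln_+=\max(\ln,0)$, both cases give

$$\int_0^\infty dk\,|\Psi_{sb}|\,\varphi_{\bar\lambda}\le\tfrac12\sqrt{Dz}+A\ln_+\frac{\bar\lambda}{z}.$$

Next, $w\le\frac14+\frac{3}{2(1+k)}$, and Eq. (20) gives $\int|\Psi_{sb}|\,dk/(1+k)\le\sqrt D/2$. Inserting Eq. (12) into Eq. (19), we arrive at

$$\boxed{\;|C_\mu|\le\frac{\theta_\mu^2}{4s_w^2}\left\{E_t(\bar\lambda)+\frac1{4|\xi|}\left[3\sqrt D+\frac12\sqrt{Dz}+A\ln_+\frac{\bar\lambda}z\right]\right\}.\;} \tag{23}$$

This holds for any number of singlet neutrinos and up-type singlet quarks, with any phases.

We take $|\xi|=0.041$ and require the new quark loops to give $\Delta\rho\le7\times10^{-4}$, the $2\sigma$ limit [16]. This means $D\le0.35$. We set $z=5000$ and maximize the last term of Eq. (23) subject to Eq. (22). The fit of Ref. [13] did not include new quarks, so we also show larger mixings:

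| limit on $\theta_\mu^2$ | maximum of $A\ln_+(\bar\lambda/z)$ | bound on $\lvert C_\mu\rvert$ |
|---|---|---|
| $2.8\times10^{-4}$ | 38.6 | 0.12 |
| $1.0\times10^{-3}$ | 22.8 | 0.32 |
| $1.4\times10^{-3}$ | 19.0 | 0.405 |

The second row is the mixing adopted in Ref. [6]. Their value $0.53$ is obtained with $m_N\simeq5000$ TeV, which by Eq. (1) means ${\rm Tr}\,yy^\dagger\simeq8\times10^5$. The table shows that no choice of singlet masses or phases recovers that value, or $0.41$, at this mixing within these constraints. Unlike Eq. (11), Eq. (23) is not claimed to be optimal, and it does not exclude $0.41$ for mixings above the last row.

When $Q_{sb}/\xi$ is real, $B_s$ mixing gives an independent bound, as it does in other box models [17]. At leading order,

$$r\equiv\frac{\Delta M_s}{\Delta M_s^{\rm SM}}=\frac{1}{E(x_t,x_t)}\int_0^\infty dk\,w\,\left(\frac{Q_{sb}}{\xi}\right)^2 .$$

Cauchy-Schwarz in Eq. (19), together with Eq. (12), gives

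$$|C_\mu|\le\frac{\theta_\mu^2}{4s_w^2}\sqrt{r\,E(x_t,x_t)\,E(\bar\lambda,\bar\lambda)} . \tag{24}$$

Here $E(x_t,x_t)=2.31$ and $E(\bar\lambda,\bar\lambda)\simeq\bar\lambda/4$. For $r\le1.2$, $\theta_\mu^2\le10^{-3}$ and $Y_{\mu\mu}\le117.7$, this yields $|C_\mu|\le0.31$. It uses neither the $\rho$ parameter nor a limit on the quark Yukawa couplings.

## IV. Conclusions and discussions

We have determined the full one-loop range of the flavor-diagonal $b\to s\ell\ell$ coefficients generated by singlet neutrinos. For given non-unitarity and Yukawa matrices, three Dirac neutrinos dominate every other spectrum. The number, size and geometry of the extra dimensions therefore cannot raise the maximum.

For singlets above the weak scale, that maximum is $|C_9^{\mu\mu}|=0.0043$, about one percent of the value proposed in Ref. [2]. With light Dirac modes and only the $W$ mass as experimental input, the bound is $0.064$. Up-type singlet quarks can enhance the effect, but within the stated constraints it remains below $0.32$ for $\theta_\mu^2\le10^{-3}$.

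These results are exact in the mixing, but they are one-loop results without QCD running. At the unitarity limit, the two-loop expansion parameter ${\rm Tr}\,yy^\dagger/16\pi^2$ is about $0.16$. Mixing of the charged leptons or down quarks with new fermions has not been considered.

We close with a comment on the input parameters. Equation (5) contains the Lagrangian constant $G_F$, which differs from $G_\mu$ at the same order in the mixing as the box. The difference cancels in $R_K$ but not in absolute rates. At fixed $M_W$ and $m_t$, the CKM-independent ratio ${\rm Br}(B_s\to\mu^+\mu^-)/\Delta M_s$ is proportional to $G_F^2C_{10}^2$. Without new quarks, its value relative to the SM is therefore

$$\frac{(1-C_\mu/4.09)^2}{1-\epsilon}\simeq1+\theta_e^2+\theta_\mu^2-0.49\,C_\mu . \tag{25}$$

For singlets above the weak scale, the shift lies between $-0.2\%$ and $+0.3\%$. A percent-level deviation in this ratio would require new physics other than singlet neutrinos, whether in four dimensions or more.
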